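\documentclass[10pt,a4paper]{article}

\usepackage{mathptmx}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\title{Sharp Cubicity and Improved Boxicity Bounds\\ for Cartesian Powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}{Observation}

\newenvironment{restate}[1]
 {\par\medskip\noindent\textbf{Proof of #1}\par\smallskip\noindent\emph{Statement.}}
 {\par}

\DeclareMathOperator{\bx}{boxicity}
\DeclareMathOperator{\cb}{cubicity}
\DeclareMathOperator{\add}{add}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Gd}{G^{\Box d}}
\newcommand{\ceil}[1]{\lceil #1\rceil}
\newcommand{\floor}[1]{\lfloor #1\rfloor}

\begin{document}
\maketitle

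\begin{abstract}
Chandran, Imrich, Mathew and Rajendraprasad proved that the $d$-th Cartesian power of a fixed graph $G$ with an edge has cubicity $\Theta(d/\log d)$ and boxicity $O(\log d/\log\log d)$, with constants depending on $G$. We sharpen both statements. The cubicity is $(2+o(1))\,d\log n/\log d$, where $n$ is the order of a largest component of $G$. The boxicity is at most $(\eta(G)+o(1))\log d/\log\log d$, where $\eta(G)<2$ is the fractional cut-covering number of $G$, and this constant is optimal for a natural class of additive constructions. Along the way we halve, asymptotically, Kostochka's 1997 bound on the dimension of two consecutive levels of the Boolean lattice. We also show that the Hamming graph $K_q^d$ has boxicity $\Theta(\log q)$ whenever $2\le d\le q^{O(1)}$. The order of growth of the boxicity for fixed $G$ remains open.

\vspace{1ex}\noindent\textbf{Keywords:} boxicity, cubicity, Cartesian power, Hamming graph, Boolean lattice, coin weighing.
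\end{abstract}

\section{Introduction}

We call a product of $k$ closed real intervals a \emph{$k$-box}, and a \emph{$k$-cube} if each of the intervals has length one. Graphs are finite and simple.

\begin{definition}[Boxicity, Cubicity]
For a graph $G$, $\bx(G)$ is the least $k$ for which one can attach a $k$-box to every vertex so that two distinct vertices are adjacent exactly when their boxes meet. Using $k$-cubes in place of $k$-boxes defines $\cb(G)$.
\end{definition}

Both parameters go back to Roberts \cite{Roberts}. We study them on the following graphs.

\begin{definition}[Cartesian power]
The graph $\Gd$ has vertex set $V(G)^d$. Two tuples are adjacent if they differ in exactly one position and their entries in that position are adjacent in $G$. The $d$-th power of $K_q$ is the \emph{Hamming graph} $K_q^d$, and $K_2^d$ is the \emph{hypercube}.
\end{definition}

The main result of Chandran, Imrich, Mathew and Rajendraprasad \cite[Corollary~7]{CIMR} says that, for a fixed graph $G$ with at least one edge, $\cb(\Gd)$ is $\Theta(d/\log d)$, while $\bx(\Gd)$ is $O(\log d/\log\log d)$ and $\Omega(\log\log d)$. Their upper bounds carry a factor $\ceil{10\log|V(G)|}$, and their lower bounds are those of the hypercube.

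We replace the estimate for cubicity by an asymptotic formula that holds for every $G$. For boxicity we reduce the leading constant from $12\ceil{10\log|V(G)|}$ to a number below $2$, which equals $1$ when $G$ is bipartite (Corollary~\ref{corMain}). For Hamming graphs our bounds are uniform in $q$. They give the cubicity asymptotically for all $q$ as $d\to\infty$, and the order of the boxicity when $d$ is at most polynomial in $q$.

We do not close the gap between $\log\log d$ and $\log d/\log\log d$ for the boxicity of powers of a fixed graph. Our matching lower bound (Theorem~\ref{thmAdditive}) applies only to additive constructions, in a sense made precise below.

Section~\ref{secResults} states the results and relates them to earlier work. All proofs are in the appendices.

\subsection{Notational note}

Logarithms have base $2$, and $[d]=\{1,\dots,d\}$. We identify the vertices of $K_2^d$ with the subsets of $[d]$, write $A\triangle B$ for symmetric difference, and put $w(A)=\sum_{i\in A}w(i)$. A real function $f$ on the vertices of a graph is \emph{Lipschitz} if $|f(x)-f(y)|\le 1$ for every edge $xy$. It \emph{separates} $x$ and $y$ if $|f(x)-f(y)|>1$. For distinct $a,b\in V(G)$, a tuple $y\in V(G)^d$ is an \emph{$(a,b)$-shift} of $x$ if the multiset of entries of $y$ arises from that of $x$ by replacing one $a$ with $b$.

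\section{Our Results}\label{secResults}

\subsection{Cubicity}

Chandran, Mannino and Oriolo \cite{CMO} showed that $\cb(K_2^d)\ge (d-1)/\log d$. Chandran and Sivadasan \cite{CS} matched this up to a constant factor with a random construction.

The correct constant comes from coin weighing. By results of Erd\H{o}s and R\'enyi \cite{ER}, Lindstr\"om \cite{Lindstrom}, and Cantor and Mills \cite{CM}, the hypercube has metric dimension $(2+o(1))d/\log d$. Jiang and Polyanskii \cite{JP} obtained the value $(2+o(1))d\log q/\log d$ for $K_q^d$ with $q$ fixed. These results supply integer-valued Lipschitz functions that tell any two vertices apart, and so differ on them by \emph{at least} $1$. A cube representation needs a difference of \emph{more than} $1$ on every non-adjacent pair. Our first theorem shows that in a Cartesian power the stronger requirement can be met, for most pairs, by perturbing the same functions.

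\begin{theorem}\label{thmPerturb}
Let $g_1,\dots,g_k$ be integer-valued Lipschitz functions on a graph $H$ such that $(g_1,\dots,g_k)$ is injective. Then, for every $p\ge1$,
\[
\cb(H^{\Box p})\le pk+\cb(H).
\]
\end{theorem}

We combine this with the M\"obius function construction of Lindstr\"om and of Jiang and Polyanskii, which we make uniform in the size of the alphabet. The lower bound below adapts Moser's second moment proof \cite{Moser} of the Erd\H{o}s--R\'enyi bound.

\begin{theorem}\label{thmCubicity}
There is an absolute constant $C$ such that, for every connected graph $G$ with $n\ge2$ vertices and diameter $D$, and every $d\ge4$,
\[
\frac{2(d-2)\log n}{\log d+2\log D+7}\le\cb(\Gd)\le
\Bigl(2+\frac{C\log\log d}{\log d}\Bigr)\frac{d\log n}{\log d}+\cb(G).
\]
\end{theorem}

A complete graph has diameter $1$ and cubicity $0$, which gives the following.

\begin{corollary}
Uniformly in $q\ge2$, as $d\to\infty$,
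\[
\cb(K_q^d)=\Bigl(2+O\Bigl(\frac{\log\log d}{\log d}\Bigr)\Bigr)\frac{d\log q}{\log d}.
\]
\end{corollary}

\subsection{Boxicity of hypercubes}

Let $b_d$ be the maximum order dimension of a poset formed by two consecutive levels of the lattice of subsets of $[d]$. Brightwell, Kierstead, Kostochka and Trotter \cite{BKKT} proved that $b_d=O(\log d)$. The best bound we know of is due to Kostochka \cite{Kostochka} (see also \cite{Lewis}):
\[
b_d\le 2\min\{k: 2\cdot k!\ge d\}=(2+o(1))\frac{\log d}{\log\log d}.
\]
In \cite[Theorem~5]{CIMR} it is transferred to the hypercube through $\bx(K_2^d)\le 3b_d$. We bound both quantities by means of a single object.

\begin{definition}[Weight realiser]
A family of functions $w_1,\dots,w_t:[d]\to[0,\infty)$ is a \emph{weight realiser} of $[d]$ if, for all $A,B\subseteq[d]$ with $|B|=|A|+1$ and $A\not\subseteq B$, some $j$ satisfies $w_j(A)>w_j(B)$.
\end{definition}

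\begin{theorem}\label{thmHypercube}
If $\kappa\ge1$ and $d\le(\kappa!)^2$, then $[d]$ has a weight realiser of size $2\kappa+2$, and
\[
b_d\le 2\kappa+2,\qquad \bx(K_2^d)\le 2\kappa+4 .
\]
Thus $b_d$ and $\bx(K_2^d)$ are at most $(1+o(1))\log d/\log\log d$. Conversely, every weight realiser of $[d]$ has size at least $(1-o(1))\log d/\log\log d$.
\end{theorem}

The construction follows the approach of \cite{BKKT,Kostochka}. Sets are compared by the size of their intersection with a block, ties are broken lexicographically, and the blocks are nested in a tree with factorially many leaves. A direct implementation spends two orders on each block, one for each way of breaking ties. We spend only one, because consecutive levels of our tree break ties from opposite ends and do part of each other's work.

The lower bound is in the spirit of Weltge's factorial bound on the relaxation complexity of the simplex \cite[Proposition~8.1.4]{Weltge}. In that problem all integer vectors outside the simplex must be excluded, and the answer is $\Theta(\log d)$ \cite{AS,AKW}. A weight realiser only has to deal with vectors whose entries are $0$ or $\pm1$, so a separate argument is needed.

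\subsection{Boxicity of Cartesian powers}

\begin{definition}[Fractional cut-covering number; see \cite{Samal}]
A map $h:V(G)\to\{0,1\}$ \emph{cuts} the pair $ab$ if $h(a)\ne h(b)$. For a graph $G$ with an edge, $\eta(G)$ is the infimum of $r/k$ over all lists of $r$ such maps that cut every edge at least $k\ge1$ times.
\end{definition}

Clearly $\eta(G)\ge1$, with equality for bipartite graphs. The list of all non-constant maps shows that $\eta(G)<2$.

Most non-adjacent pairs of $\Gd$ can be recognised by counting how often each vertex of $G$ occurs in the two tuples. The difficulty lies in the remaining pairs.

\begin{definition}[False edges, additive functions]
A non-adjacent pair $x,y$ of $\Gd$ is a \emph{false edge} if $y$ is an $(a,b)$-shift of $x$ for some edge $ab$ of $G$. A function on $V(G)^d$ is \emph{additive} if it has the form $\sum_i f_i(x_i)$. We write $\add(G,d)$ for the least size of a family of additive Lipschitz functions on $\Gd$ such that every false edge is separated by one of them.
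\end{definition}

\begin{theorem}\label{thmAdditive}
For a fixed graph $G$ with at least one edge, as $d\to\infty$,
\[
\bx(\Gd)\le\add(G,d)+O(1)
\quad\text{and}\quad
\add(G,d)=(\eta(G)+o(1))\frac{\log d}{\log\log d}.
\]
\end{theorem}

As in \cite{CIMR}, we map $\Gd$ to the hypercube along several cuts of $G$. In that paper each cut pays for a whole representation of the hypercube. Here an error-correcting code divides the pairs of positions among the cuts. The same device improves the bound $\bx(K_q^d)=O(\log q\cdot\log d/\log\log d)$ of \cite{CIMR} when $q$ grows with $d$. The lower bound in the next theorem is from \cite[Theorem~6]{CIMR}.

\begin{theorem}\label{thmHamming}
There is an absolute constant $C$ such that, for all $q,d\ge2$,
\[
\log q\le\bx(K_q^d)\le C\Bigl(\log q+\frac{\log d}{\log(2+\log d/\log q)}\Bigr).
\]
In particular, $\bx(K_q^d)=\Theta(\log q)$ when $d\le q^{O(1)}$.
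\end{theorem}

Theorems~\ref{thmCubicity} and~\ref{thmAdditive} yield our main result.

\begin{corollary}\label{corMain}
Let $G$ be a fixed graph with at least one edge, and let $n$ be the number of vertices in a largest component of $G$. As $d\to\infty$,
\begin{align*}
\cb(\Gd)&=\Bigl(2+O\Bigl(\frac{\log\log d}{\log d}\Bigr)\Bigr)\frac{d\log n}{\log d},\\
\bx(\Gd)&\le(\eta(G)+o(1))\frac{\log d}{\log\log d}.
\end{align*}
\end{corollary}

We leave open whether the second bound is tight for arbitrary box representations. The best lower bound known to us is still $\Omega(\log\log d)$, due to Chandran, Mathew and Sivadasan \cite{CMS}.

\appendix

\renewcommand{\thesection}{Appendix \Alph{section}}
\section{Preliminaries}
\renewcommand{\thesection}{\Alph{section}}

An \emph{interval model} of a graph assigns a closed interval to each vertex so that adjacent vertices receive intersecting intervals. It \emph{separates} two vertices if their intervals are disjoint. A Lipschitz function $f$ gives the model $x\mapsto[f(x),f(x)+1]$, which separates the same pairs as $f$. Reading a representation one axis at a time gives the standard reformulation \cite{Roberts}.

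\begin{observation}
A graph has boxicity at most $k$ if and only if there are $k$ interval models such that each non-adjacent pair is separated by one of them. The same holds for cubicity, with Lipschitz functions in place of interval models.
\end{observation}

Neither parameter increases on passing to an induced subgraph. If every component of a graph has cubicity at most $k$, where $k\ge1$, then so does the graph, since the components can be placed far apart.

\begin{observation}\label{obsIndependent}
All pairs within an independent set can be separated by one interval model.
\end{observation}

Indeed, give the members of the set distinct points, and give every other vertex an interval containing all these points. The next observation is the idea behind \cite[Theorem~4]{CIMR}.

\begin{observation}\label{obsSum}
There are $\cb(G)$ Lipschitz functions on $\Gd$ that separate all pairs $x,y$ in which $y$ is an $(a,b)$-shift of $x$ and $ab\notin E(G)$. Consequently, if $d\ge2$ and every component of $G$ has at most $n$ vertices, where $n\ge2$, then
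\[
\cb(\Gd)\le\cb(G)+\cb(K_n^d).
\]
\end{observation}

For the first part, take $x\mapsto\sum_i f(x_i)$ for each function $f$ in an optimal family for $G$. An $(a,b)$-shift changes this sum by $f(b)-f(a)$. For the second, note that each component of $\Gd$ is a product of components of $G$. Embed each factor in $K_n$. The functions for $K_n^d$ then separate all pairs of the component that differ in two or more positions, and the first part deals with its other non-adjacent pairs.

We also use the Gilbert--Varshamov bound in the following form.

\begin{lemma}\label{lemCode}
If $1\le k\le r$ and $N^k\ge2^rd$, then there are maps $\pi_1,\dots,\pi_r:[d]\to[N]$ such that any two distinct elements of $[d]$ have equal images under at most $k-1$ of them.
\end{lemma}

\begin{proof}
Choose the words $(\pi_1(i),\dots,\pi_r(i))\in[N]^r$ one at a time. Each chosen word rules out at most $\binom rkN^{r-k}\le N^r/d$ words, so $d$ choices can be made.
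\end{proof}

\renewcommand{\thesection}{Appendix \Alph{section}}
\section{Proofs}
\renewcommand{\thesection}{\Alph{section}}

\subsection{Cubicity}

\begin{restate}{Theorem~\ref{thmPerturb}}
If $g_1,\dots,g_k$ are integer-valued Lipschitz functions on $H$ and $g=(g_1,\dots,g_k)$ is injective, then $\cb(H^{\Box p})\le pk+\cb(H)$.
\end{restate}

\begin{proof}
Choose $T:V(H)\to[0,1]$ so that $T(u)<T(v)$ whenever $g(u)$ precedes $g(v)$ lexicographically. Choose $1\ge\varepsilon_1>\dots>\varepsilon_p>0$ decreasing so fast that every sum $\sum_i\pm\varepsilon_i(T(v_i)-T(u_i))$ has the sign of its first non-zero term. For $a\in[p]$ and $j\in[k]$, put
\[
f_{a,j}(x)=g_j(x_a)-\sum_{i<a}\varepsilon_iT(x_i)+\sum_{i>a}\varepsilon_iT(x_i).
\]
An edge of $H^{\Box p}$ changes at most one term, and by at most $1$. So $f_{a,j}$ is Lipschitz.

Suppose that $x$ and $y$ differ in at least two positions, and let $a<b$ be the first two. Let $\sigma,\tau\in\{-1,1\}$ be the signs of $T(y_a)-T(x_a)$ and $T(y_b)-T(x_b)$. Let $j$ be the first index at which $g(x_a)$ and $g(y_a)$ differ, and let $j'$ be the first at which $g(x_b)$ and $g(y_b)$ differ. Then
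\begin{itemize}
\item $f_{a,j}(y)-f_{a,j}(x)$ is an integer of sign $\sigma$ plus a real number of sign $\tau$;
\item $f_{b,j'}(y)-f_{b,j'}(x)$ is an integer of sign $\tau$ plus a real number of sign $-\sigma$.
\end{itemize}
If $\sigma=\tau$, the first difference exceeds $1$ in absolute value. Otherwise the second does. Non-adjacent pairs that differ in only one position are separated by the $\cb(H)$ functions of Observation~\ref{obsSum}.
\end{proof}

For fixed $q$, the next lemma follows from \cite{JP}. We give the construction because we need an error term that does not depend on $q$.

\begin{lemma}\label{lemWeighing}
For all $q\ge2$ and all $m$ larger than an absolute constant, $K_q^m$ has a jointly injective family of at most
\[
\Bigl(2+O\Bigl(\frac{\log\log m}{\log m}\Bigr)\Bigr)\frac{m\log q}{\log m}
\]
integer-valued Lipschitz functions. The implied constant is absolute.
\end{lemma}

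\begin{proof}
Use the alphabet $\{0,\dots,q-1\}$. First suppose that $q\le\log m$, and let
\[
k=\Bigl\lceil\frac{2m\log q}{\log m-3\log\log m-4}\Bigr\rceil .
\]
Identify each of $0,\dots,k-1$ with the set of positions of ones in its binary expansion. The resulting family $\mathcal F$ is closed under taking subsets. Position $i$ lies in at least $(k-2^i)/2$ of its members. Summing over $0\le i\le\log k$ gives $\sum_{a\in\mathcal F}|a|\ge\frac k2\log k-k$.

A \emph{slot} is a pair $(a,e)$, where $a\in\mathcal F$ and $e\ge0$ is an integer with $q^{e+1}\le2^{|a|-1}$. Since $k\ge m/\log m$, the number of slots is at least
\[
\sum_{a\in\mathcal F}\Bigl(\frac{|a|-1}{\log q}-1\Bigr)\ge\frac{k(\log k-4-2\log q)}{2\log q}\ge m .
\]
Give the positions $i\in[m]$ distinct slots $(a_i,e_i)$.

For non-empty $a\in\mathcal F$ and an integer $c$ with $0\le c\le2^{|a|-1}$, select $c$ subsets $s\subseteq a$ with $|a\setminus s|$ even. Define $\varphi_{a,c}:\mathcal F\to\{0,1\}$ by letting $\varphi_{a,c}(z)=1$ exactly when $z\cap a$ is selected. For $b\in\mathcal F$ and $\varphi:\mathcal F\to\Z$, write
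\[
\nabla_b\varphi=\sum_{z\subseteq b}(-1)^{|b\setminus z|}\varphi(z).
\]
Then $\nabla_a\varphi_{a,c}=c$. If $b\not\subseteq a$, then $\nabla_b\varphi_{a,c}=0$, because toggling a fixed element of $b\setminus a$ cancels the terms in pairs. Now put
\[
g_z(x)=\sum_{i=1}^m\varphi_{a_i,\,x_iq^{e_i}}(z)\qquad(z\in\mathcal F).
\]
The $i$-th term lies in $\{0,1\}$ and depends only on $x_i$, so these $k$ functions are Lipschitz. Given $x\ne y$, let $b$ be maximal under inclusion among the sets $a_i$ with $x_i\ne y_i$. Applying $\nabla_b$ to $z\mapsto g_z(x)-g_z(y)$ gives
\[
\sum_{i:\,a_i=b}(x_i-y_i)q^{e_i},
\]
which is non-zero by the uniqueness of expansions in base $q$. Hence some $g_z$ distinguishes $x$ from $y$.

Now suppose that $q>\log m$. Let $e$ be the least positive integer for which $\rho=\ceil{q/2^e}$ is at most $\log m$. Encode each letter by $e$ binary digits and one digit in base $\rho$, and apply the first case to each of the $e+1$ digits separately. By minimality, $q/2^e>(\log m-1)/2$. So $2^e\rho<q+2^e=q(1+O(1/\log m))$, and $e+\log\rho\le\log q+O(1/\log m)$. Adding the sizes of the $e+1$ families gives the stated bound.
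\end{proof}

\begin{restate}{Theorem~\ref{thmCubicity}}
If $G$ is connected, with $n\ge2$ vertices and diameter $D$, and $d\ge4$, then
\[
\frac{2(d-2)\log n}{\log d+2\log D+7}\le\cb(\Gd)\le
\Bigl(2+\frac{C\log\log d}{\log d}\Bigr)\frac{d\log n}{\log d}+\cb(G).
\]
\end{restate}

\begin{proof}
For the upper bound, Observation~\ref{obsSum} lets us assume that $G=K_n$. Applying Theorem~\ref{thmPerturb} to the binary digits of the vertices of $K_n$ gives $\cb(K_n^m)\le m\ceil{\log n}$ for every $m$. This settles bounded $d$, if $C$ is large enough. For large $d$, let $p=\ceil{\log^2d}$ and $m=\ceil{d/p}$. The graph $K_n^d$ is an induced subgraph of $(K_n^m)^{\Box p}$. By Theorem~\ref{thmPerturb} and Lemma~\ref{lemWeighing},
\[
\cb(K_n^d)\le\Bigl(2+O\Bigl(\frac{\log\log m}{\log m}\Bigr)\Bigr)\frac{pm\log n}{\log m}+m\ceil{\log n}.
\]
The bound follows, since $pm\le d+p$, $\log m=\log d-O(\log\log d)$ and $m=O(d/\log^2d)$.

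For the lower bound, let $f=(f_1,\dots,f_k)$ consist of Lipschitz functions that separate all non-adjacent pairs. Let $X$ be a uniformly random vertex of $\Gd$, and add constants so that each $f_j(X)$ has mean $0$. Changing one entry of a tuple changes $f_j$ by at most $D$. If the entries of $X$ are revealed one at a time, each martingale difference therefore has variance at most $D^2/4$. So $f_j(X)$ has variance at most $dD^2/4$, and $\mathbb E\|f(X)\|_1\le kD\sqrt d/2$. By Markov's inequality, at least $n^d/2$ vertices $x$ satisfy $\|f(x)\|_1\le kD\sqrt d$.

Partition $\R^k$ into the cells $z+[0,1)^k$, $z\in\Z^k$. The cells containing the images of these vertices lie in the $\ell_1$-ball of radius $2kD\sqrt d$. Its volume is
\[
(4kD\sqrt d)^k/k!\le(4\mathrm eD\sqrt d)^k .
\]
The vertices mapped to one cell form a clique. The tuples in a clique of $\Gd$ vary in only one position, so there are at most $n$ of them. Therefore $n^{d-2}\le n^{d-1}/2\le(4\mathrm eD\sqrt d)^k$. Take logarithms and use $2\log(4\mathrm e)<7$.
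\end{proof}

\subsection{Boxicity of hypercubes}

\subsubsection{The construction}

The later applications need a version of the construction that is relative to a partition of $[d]$.

\begin{lemma}\label{lemTree}
Let $\kappa\ge1$, and let $\pi$ map $[d]$ to a set of size at most $(\kappa!)^2$. There are $2\kappa+2$ functions $w:[d]\to(0,\infty)$ with the following property. If $|B|=|A|+1$ and $\pi$ is not constant on $A\triangle B$, then $w(A)>w(B)$ for one of them.
\end{lemma}

\begin{proof}
A \emph{test} is a finite list of linear forms in $z_1,\dots,z_d$ with coefficients in $\{-1,0,1\}$. A vector \emph{fails} the test if the first form that does not vanish on it is negative. Otherwise it \emph{passes}. On $\{-1,0,1\}^d$ the forms of a test $(\ell_1,\ell_2,\dots)$ take integer values between $-d$ and $d$. So the single form $\sum_m(d+1)^{-m}\ell_m$ has the sign of the first non-zero value. The coefficients of this form will be our weights, and $z$ will be the difference of the indicator vectors of $B$ and $A$. It thus suffices to find $2\kappa+2$ tests such that
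\begin{enumerate}[(i)]
\item on every standard basis vector, each test has a non-zero value, and its first such value is positive;
\item if $z\in\{-1,0,1\}^d$ has sum $1$ and passes all the tests, then $\pi$ is constant on the support of $z$.
\end{enumerate}

\emph{The tree.} Let $L$ and $R$ be disjoint alphabets with $\kappa$ letters each. A \emph{node} is a word with no repeated letter whose letters come alternately from $L$ and $R$, starting with $L$. The children of a node are the nodes obtained by appending one letter. This tree has $(\kappa!)^2$ leaves, and each leaf contains all $2\kappa$ letters. Fix a left-to-right order on the children of each node, and regard the values of $\pi$ as leaves. Let $I(y)$ be the set of $i\in[d]$ for which $y$ is a prefix of $\pi(i)$, and put $z(y)=\sum_{i\in I(y)}z_i$. Renumber $[d]$ so that $\pi(1),\dots,\pi(d)$ run from left to right.

\emph{The tests.} Two of the tests are $(z_1,\dots,z_d)$ and $(z_d,\dots,z_1)$. There is one more for each letter $a$. The \emph{direction} of $a$ is left to right if $a\in L$, and right to left if $a\in R$. For a node $y$ that does not contain $a$, define a list $\Lambda_a(y)$ as follows.
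\begin{enumerate}[1.]
\item If $ya$ is a child of $y$, begin with the form $z(ya)$.
\item Go through the children $y'$ of $y$ in the direction of $a$. If $y'\ne ya$, append $\Lambda_a(y')$. If $y'=ya$, append the forms $-z_i$ for $i\in I(ya)$, taken in the direction of $a$.
\end{enumerate}
The recursion stops because every leaf contains $a$. The test $\Lambda_a$ is the list attached to the root. If $y$ does not contain $a$, then $y$ does not descend from a node ending in $a$. Hence
\begin{equation}\label{eqLocal}
\parbox{0.82\textwidth}{$\Lambda_a(y)$ is a consecutive part of $\Lambda_a$, its forms involve only indices in $I(y)$, and no other form of $\Lambda_a$ involves an index in $I(y)$.}
\end{equation}

\emph{Proof of (i).} This is clear for the first two tests. Consider the $i$-th basis vector and a letter $a$, and let $ya$ be the prefix of $\pi(i)$ that ends in $a$. By \eqref{eqLocal}, the first non-zero value in $\Lambda_a$ is $z(ya)=1$.

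\emph{Proof of (ii).} Suppose that $z$ has sum $1$ and passes all the tests, but $\pi$ is not constant on its support. Let $l$ and $r$ be the least and greatest indices in the support. The first two tests give $z_l=z_r=1$. Let $y$ be the longest common prefix of $\pi(l)$ and $\pi(r)$. Then $I(y)$ contains the support, and $l$ and $r$ belong to different children of $y$. Nodes of length at least $2\kappa-2$ have at most one child, so the children of $y$ are not leaves.

Assume that the children of $y$ end in letters of $L$, so that its grandchildren end in letters of $R$. The other case follows by exchanging left and right in the argument below.

For each child $ya$, all forms of $\Lambda_a$ before $z(ya)$ vanish, by \eqref{eqLocal}. So $z(ya)\ge0$. These integers add up to $1$, so one of them is $1$ and the rest are $0$. Let $ya$ be the child with $l\in I(ya)$. If $z(ya)$ were $0$, the first non-zero value in $\Lambda_a$ would be $-z_l=-1$. Hence $z(ya)=1$, and the child $y'$ with $r\in I(y')$ has $z(y')=0$.

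Now let $y'b$ be any child of $y'$. Since $b\in R$, the word $yb$ is not a node. So $\Lambda_b(y)$ consists just of the lists of the children of $y$, from right to left. The children to the right of $y'$ miss the support. Hence all forms of $\Lambda_b$ before $z(y'b)$ vanish, and $z(y'b)\ge0$. These numbers add up to $z(y')=0$, so they are all $0$. Take $b$ with $r\in I(y'b)$. The first non-zero value in $\Lambda_b$ is then $-z_r=-1$, a contradiction.
\end{proof}

\begin{lemma}\label{lemCube}
For $\kappa$ and $\pi$ as in Lemma~\ref{lemTree}, there are $2\kappa+4$ interval models of $K_2^d$ that separate all pairs $A,B$ for which $\pi$ is not constant on $A\triangle B$.
\end{lemma}

\begin{proof}
Scale each function $w$ of Lemma~\ref{lemTree} so that $w([d])\le\frac12$, and put $f_w(A)=|A|-w(A)$. Every $f_w$ is Lipschitz and separates all pairs with $|B|\ge|A|+2$. If $|B|=|A|+1$, then $f_w(B)-f_w(A)=1+w(A)-w(B)$, which exceeds $1$ for some $w$. Finally, the sets of even size and the sets of odd size are both independent. By Observation~\ref{obsIndependent}, two more models separate all pairs of equal size.
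\end{proof}

\subsubsection{A lower bound for weight realisers}

\begin{lemma}\label{lemLower}
There is an absolute constant $t_0$ with the following property. Let $w_1,\dots,w_t$ be a weight realiser of $[d]$ with $t\ge t_0$. If all but at most $s$ of the functions satisfy $\max w_j\le t\min w_j$, then $d<2^{26t}(t\log t)^s$.
\end{lemma}

\begin{proof}
Put $N=\ceil{5t\log t}$ and $K=Nt$. Take $t_0\ge16$ so large that $K^2+1<t^5$ for all $t\ge t_0$. Suppose that $d\ge2^{26t}(t\log t)^s$.

We repeatedly shrink a set $P$, starting from $P=[d]$. Some indices $j$ will be declared \emph{settled}. A settled index comes with a fixed number $m_j\ge0$ such that
\begin{equation}\label{eqSettled}
m_j/K\le w_j(p)\le m_j\qquad\text{for all }p\in P .
\end{equation}
At the start, settle every $j$ with $\max w_j\le t\min w_j$, taking $m_j=\max w_j$. Before each step, for every unsettled $j$, let $\mu_j$ be the maximum of $w_j$ on the current set $P$, and let $T_j=\{p\in P:w_j(p)\ge\mu_j/K\}$.
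\begin{enumerate}[(a)]
\item If some unsettled $j$ has $|T_j|\ge|P|/(t\log t)$, replace $P$ by $T_j$ and settle $j$ with $m_j=\mu_j$.
\item Otherwise, let $U$ be the union of the sets $T_j$ over all unsettled $j$, so that $|U|\le|P|/\log t$. Choose a $t$-set $Y\subseteq P$ that contains an element of $w_j$-weight $\mu_j$ for every unsettled $j$. Choose a $t$-set $X\subseteq P\setminus(U\cup Y)$. Record $(X,Y)$, and delete $U\cup X\cup Y$ from $P$.
\end{enumerate}
Stop after $N$ steps of type (b). As long as $|P|\ge2t\log t$, such a step can be carried out, and it retains at least a fraction $1-2/\log t\ge2^{-4/\log t}$ of $P$. There are at most $s$ steps of type (a), and $N\le6t\log t$. So $|P|\ge2^{2t}\ge2t\log t$ throughout. We obtain pairwise disjoint sets $X_1,Y_1,\dots,X_N,Y_N$ and an element $p$ of the final set $P$.

Consider the $2^N$ sets $S$ formed by taking one of $X_i,Y_i$ for each $i$. Each has $K$ elements. For an index $j$ that is eventually settled, let $\sigma_j(S)$ be the $w_j$-weight of the part of $S$ recorded after $j$ was settled. Then $0\le\sigma_j(S)\le Km_j$. If $m_j>0$, the integer $\floor{K\sigma_j(S)/m_j}$ takes at most $K^2+1$ values. Since $(K^2+1)^t<2^N$, there are distinct sets $S,S'$ with
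\[
|\sigma_j(S)-\sigma_j(S')|\le m_j/K\qquad\text{for every such }j .
\]
Let $i$ be the first index at which their choices differ, say $X_i\subseteq S$ and $Y_i\subseteq S'$. Put $A=S$ and $B=S'\cup\{p\}$. Then $|B|=|A|+1$ and $A\not\subseteq B$.

If $j$ was settled before $(X_i,Y_i)$ was recorded, then by \eqref{eqSettled},
\[
w_j(S)-w_j(S')=\sigma_j(S)-\sigma_j(S')\le m_j/K\le w_j(p).
\]
For any other $j$, consider $P$, $T_j$ and $\mu_j$ just before that step. The set $A\setminus B$ has at most $K$ elements and lies in $P\setminus T_j$. So
\[
w_j(A\setminus B)\le\mu_j\le w_j(Y_i)\le w_j(B\setminus A).
\]
Thus $w_j(A)\le w_j(B)$ for every $j$, which contradicts the definition of a weight realiser.
\end{proof}

\begin{restate}{Theorem~\ref{thmHypercube}}
If $d\le(\kappa!)^2$, then $[d]$ has a weight realiser of size $2\kappa+2$, $b_d\le2\kappa+2$ and $\bx(K_2^d)\le2\kappa+4$. Every weight realiser of $[d]$ has size at least $(1-o(1))\log d/\log\log d$.
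\end{restate}

\begin{proof}
Lemmas~\ref{lemTree} and~\ref{lemCube}, with $\pi$ injective, give the weight realiser and the bound on boxicity. By Stirling's formula, the least admissible $\kappa$ satisfies $2\kappa=(1+o(1))\log d/\log\log d$.

Consider levels $s$ and $s+1$ of the Boolean lattice. If $s=0$ or $s=d-1$, their dimension is at most $2$. Otherwise, sort the two levels by each of the $2\kappa+2$ weights, breaking ties arbitrarily. The weights are positive, so these orders are linear extensions. Let $X$ and $Y$ be incomparable, and take $i\in X\setminus Y$. There are an $s$-set $A\subseteq X$ containing $i$ and an $(s+1)$-set $B\supseteq Y$ avoiding $i$. Some weight satisfies $w(X)\ge w(A)>w(B)\ge w(Y)$. Hence the linear extensions realise the poset.

For the last assertion, add constant functions if necessary to make the size $t$ at least $t_0$. Lemma~\ref{lemLower} with $s=t$ gives $\log d\le t(\log t+\log\log t+26)$, which implies the claim.
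\end{proof}

\subsection{Boxicity of Cartesian powers}

\begin{restate}{Theorem~\ref{thmAdditive}}
For a fixed graph $G$ with an edge, $\bx(\Gd)\le\add(G,d)+O(1)$ and $\add(G,d)=(\eta(G)+o(1))\log d/\log\log d$.
\end{restate}

\begin{proof}
Let $v=|V(G)|$. Implied constants may depend on $G$.

\emph{Pairs that are not false edges.} Let $x,y$ be a non-adjacent pair that is not a false edge. There are three cases.
\begin{itemize}
\item The tuples have the same multiset of entries. Identify $V(G)$ with $\Z/v\Z$. The sum of the entries is a proper colouring of $\Gd$ in which $x$ and $y$ have the same colour. By Observation~\ref{obsIndependent}, $v$ models separate all such pairs.
\item The tuple $y$ is an $(a,b)$-shift of $x$ with $ab\notin E(G)$. Then Observation~\ref{obsSum} applies.
\item The multisets differ by two or more replacements. Let $U$ be the set of vertices occurring more often in $y$ than in $x$. The Lipschitz function that counts the entries in $U$ separates the pair.
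\end{itemize}
Hence $\bx(\Gd)\le\add(G,d)+v+\cb(G)+2^v$.

\emph{Upper bound on $\add(G,d)$.} For distinct $b,c\in V(G)$, take
\[
f_{b,c}(x)=|\{i:x_i=b\}|+\sum_{i:\,x_i=c}2^{-i}.
\]
Next, fix maps $h_1,\dots,h_r$ that cut every edge of $G$ at least $k$ times. Let $N=\ceil{(2^rd)^{1/k}}$, take $\pi_1,\dots,\pi_r$ from Lemma~\ref{lemCode}, and let $\kappa$ be least with $(\kappa!)^2\ge N$. For each $s\in[r]$, and each of the $2\kappa+2$ weights $w$ that Lemma~\ref{lemTree} gives for $\pi_s$, scale $w$ to be at most $1$ and take
\[
F_{s,w}(x)=\sum_{i=1}^d(1-w(i))\,h_s(x_i).
\]
In all these functions each position contributes a number in $[0,1]$. So they are additive and Lipschitz.

Let $x,y$ be a false edge, where $y$ is an $(a,b)$-shift of $x$. Suppose first that some $c\notin\{a,b\}$ occupies different sets of positions in $x$ and $y$. From $x$ to $y$, the functions $f_{b,c}$ and $f_{a,c}$ then change by $1+\Delta$ and $-1+\Delta$, for the same $\Delta\ne0$. One of them separates the pair.

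Otherwise put $A=\{i:x_i=b\}$ and $B=\{i:y_i=b\}$. Then $|B|=|A|+1$, the tuples agree outside $A\triangle B$, and on $A\triangle B$ their entries are $a$ and $b$. As they are not adjacent, $A\triangle B$ contains two distinct positions $i,i'$. At least $k$ maps $h_s$ cut $ab$, and one of these indices $s$ has $\pi_s(i)\ne\pi_s(i')$. One of the weights for $\pi_s$ then satisfies $w(A)>w(B)$, and
\[
|F_{s,w}(y)-F_{s,w}(x)|=1+w(A)-w(B)>1 .
\]
Therefore
\[
\add(G,d)\le v^2+r(2\kappa+2)=\Bigl(\frac rk+o(1)\Bigr)\frac{\log d}{\log\log d},
\]
and $r/k$ can be taken arbitrarily close to $\eta(G)$.

\emph{Lower bound on $\add(G,d)$.} Let $t=\add(G,d)$, which we now know to be $O(\log d/\log\log d)$. Let $f_j(x)=\sum_if_{j,i}(x_i)$, $j\in[t]$, be an optimal family. Each $f_{j,i}$ is Lipschitz on $G$. Call an oriented edge $(a,b)$ \emph{steep} for $(j,i)$ if $f_{j,i}(b)-f_{j,i}(a)>1-1/v$.

For given $(j,i)$, the edges that are steep in either orientation form a bipartite graph. Indeed, along an odd cycle of such edges each increment of $f_{j,i}$ would be at distance less than $1/v$ from $\pm1$. The sum of the increments would be at distance less than $1$ from an odd integer, whereas it is $0$.

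By the pigeonhole principle, there is a set $I$ of at least $d/3^{t|E(G)|}$ positions on which the set of steep oriented edges depends only on $j$. Each of these $t$ bipartite graphs is contained in a cut. By the definition of $\eta(G)$, some edge $ab$ is therefore steep, in one orientation or the other, for only $s\le t/\eta(G)$ indices $j$.

Put $\delta_j(i)=f_{j,i}(b)-f_{j,i}(a)$ for $i\in I$. We claim that the $2t$ non-negative functions $1\pm\delta_j$ form a weight realiser of $I$. Let $A,B\subseteq I$ with $|B|=|A|+1$ and $A\not\subseteq B$. Let $x$ have entry $b$ on $A$ and entry $a$ elsewhere, and define $y$ from $B$ in the same way. This pair is a false edge, so $|\delta_j(B)-\delta_j(A)|>1$ for some $j$. One of $w=1+\delta_j$ and $w=1-\delta_j$ then has $w(B)<w(A)$, as claimed.

All but $s$ of these weights take their values in $[1/v,2]$. Add constant functions to bring their number to $t'=2t+2v+t_0$. Lemma~\ref{lemLower} gives
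\[
\log d\le t|E(G)|\log3+26t'+s\log(t'\log t')\le o(\log d)+(1+o(1))\,s\log\log d .
\]
Hence $t\ge\eta(G)s\ge(\eta(G)-o(1))\log d/\log\log d$.
\end{proof}

The next proof uses a version with multiplicities of the double distinguishing families of \cite{CIMR}.

\begin{restate}{Theorem~\ref{thmHamming}}
For $q,d\ge2$ and $u=2+\log d/\log q$,
\[
\log q\le\bx(K_q^d)\le C(\log q+\log d/\log u).
\]
\end{restate}

\begin{proof}
The lower bound is part of \cite[Theorem~6]{CIMR}. For the upper bound, put $k=\ceil{12\log q}$ and $r=8k$. Choose $h_1,\dots,h_r:[q]\to\{0,1\}$ independently and uniformly at random. Given two edges of $K_q$, possibly equal, each $h_s$ cuts both with probability at least $1/4$. By Hoeffding's inequality, the probability that fewer than $k$ maps cut both is at most $\exp(-k/4)<q^{-4}$. So we may fix the maps so that any two edges are cut simultaneously at least $k$ times.

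Let $N=\ceil{2^8d^{1/k}}$, take $\pi_1,\dots,\pi_r$ from Lemma~\ref{lemCode}, and let $\kappa$ be least with $(\kappa!)^2\ge N$. For each $s$, the map $x\mapsto\{i:h_s(x_i)=1\}$ sends every edge of $K_q^d$ to an edge or a single vertex of $K_2^d$. Composing it with the models that Lemma~\ref{lemCube} gives for $\pi_s$ yields $2\kappa+4$ interval models of $K_q^d$.

Two non-adjacent tuples $x,y$ differ in two distinct positions $i,i'$. At least $k$ maps $h_s$ cut both $x_iy_i$ and $x_{i'}y_{i'}$, and one of these indices $s$ has $\pi_s(i)\ne\pi_s(i')$. One of the models for this $s$ separates $x$ and $y$. Hence $\bx(K_q^d)\le r(2\kappa+4)$. Finally, $\log N=O(u)$, so $\kappa=O(u/\log u)$ and
\[
r(2\kappa+4)=O\Bigl(\frac{u\log q}{\log u}\Bigr)=O\Bigl(\log q+\frac{\log d}{\log u}\Bigr).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corMain}]
The $d$-th power of a largest component of $G$ is an induced subgraph of $\Gd$, so Theorem~\ref{thmCubicity} gives the lower bound on cubicity. Observation~\ref{obsSum}, together with Theorem~\ref{thmCubicity} for $K_n$, gives the upper bound. The bound on boxicity is contained in Theorem~\ref{thmAdditive}.
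\end{proof}

\end{document}
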